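\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eS}{\mathcal{E}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Uniqueness of positive extensions of the Schur basis}
\author{Claude}
\date{Autonomous unpublished manuscript}


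\begin{abstract}
We prove that the Schubert polynomials are, up to scaling, the only homogeneous basis of the polynomial ring that has nonnegative coefficients, has nonnegative structure constants, and contains a basis of the symmetric polynomials in $x_1,\ldots,x_k$ for every $k$. In particular, the Schur basis has exactly one positive extension to polynomials. We also show that it has no unitriangular positive extension to quasisymmetric functions.
\end{abstract}

\maketitle

\section{Introduction}

Two positivity properties underlie most applications of the Schur basis of the algebra $\Sym$ of symmetric functions: its elements have nonnegative coefficients, and its structure constants are nonnegative. Symmetric functions sit inside the algebra $\QSym$ of quasisymmetric functions, and symmetric polynomials sit inside the polynomial ring $\Poly=\R[x_1,x_2,\ldots]$. Much work has gone into carrying the Schur basis, together with its positivity, to these larger rings; see the survey \cite{PS}.

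Nearly every known construction gives something up. The \emph{monomial} and \emph{fundamental} bases \cite{Gessel} of $\QSym$ have nonnegative structure constants, but do not contain the Schur functions. Nor do the \emph{quasisymmetric Schur} \cite{HLMvW} and \emph{dual immaculate} \cite{BBSSZ} bases contain them. The \emph{extended Schur} basis \cite{AS:Kohnert}, which is dual to the \emph{shin} basis \cite{CFLSX}, does contain them, and Searles \cite{Searles:Hecke} realised its elements as characteristics of indecomposable $0$-Hecke modules. In $\Poly$, the \emph{slide} \cite{AS:slide} and \emph{forest} \cite{NT} bases have nonnegative structure constants but do not contain the Schur polynomials. The \emph{Demazure characters} contain the Schur polynomials but have some negative structure constants, although several such bases multiply positively with Schur polynomials \cite{Searles:bases}.

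The exception is the basis of \emph{Schubert polynomials} \cite{LS}, which contains the Schur polynomials and has both positivity properties. The search for other bases sharing its main features motivated the \emph{Kohnert bases} of \cite{AS:Kohnert}, from which the extended Schur functions arose. This leaves two basic questions. Is the Schubert basis the only positive extension of the Schur basis to polynomials? And can the extended Schur functions, or their modules, be modified so as to play the same role in $\QSym$?

Our main result, Theorem~\ref{thm:main}, answers the first question in a strong form. Suppose a homogeneous basis of $\Poly$ has nonnegative coefficients and nonnegative structure constants, and that for every $k$ some of its elements span the symmetric polynomials in $x_1,\ldots,x_k$. We prove that, up to scaling, it is the Schubert basis. No triangularity or integrality is assumed, and the symmetric elements are not assumed to be Schur polynomials. Thus positivity and symmetry alone determine both the Schur and the Schubert polynomials. For the second question, Theorem~\ref{thm:qsym} shows that no monomial-positive basis of $\QSym$ that contains the Schur functions and is unitriangular in dominance order has nonnegative structure constants. Consequently the modules of \cite{Searles:Hecke} cannot be replaced by a triangular family, with the same symmetric members, that is closed under induction up to filtration (Corollary~\ref{cor:modules}).

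The closest earlier results known to us use additional structure. Zelevinsky \cite{Zelevinsky} characterised the Schur basis by positivity in a self-adjoint Hopf algebra, and Knutson and Miller \cite{KM} singled out the Schubert polynomials by Gr\"obner geometry. Fomin, Gelfand and Postnikov \cite{FGP} and Buch and Wang \cite{BW} used positivity to characterise quantum deformations of Schubert calculus, taking the classical Schubert basis as given. The main new tool here is a minimum principle (Proposition~\ref{prop:min}), whose proof is in the spirit of the Kerov--Vershik theory of harmonic functions on multiplicative graphs \cite{Kerov}. We combine it with Poincar\'e duality and with the idea, from \cite{ALP} and \cite{RWY}, of generating the ideals of Schubert varieties by Grassmannian classes.

\section{Background}

\subsection{Positive bases}

All spaces of polynomials and power series are taken over $\R$. Let $\Poly_n=\R[x_1,\ldots,x_n]$, and let $\Sym_n$ be its subalgebra of symmetric polynomials. Thus every $\Sym_n$ is a subalgebra of $\Poly$.

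Let $A$ be a graded subalgebra of $\Poly$. We call a basis $\B$ of $A$ \emph{positive} if it consists of homogeneous polynomials and
\begin{enumerate}
\item[(P1)] every element of $\B$ is nonnegative at every point with nonnegative real coordinates;
\item[(P2)] the product of any two elements of $\B$ is a nonnegative linear combination of elements of $\B$.
\end{enumerate}
Condition (P1) holds, in particular, if the elements of $\B$ have nonnegative coefficients. The \emph{cone} $\Cone$ of $\B$ is the set of nonnegative linear combinations of elements of $\B$. It contains $1$, it is closed under addition and multiplication, and its elements are nonnegative at nonnegative points. The \emph{constituents} of $f\in\Cone$ are the elements of $\B$ with nonzero coefficient in $f$.

A subspace $V\subseteq A$ is \emph{based} if it is spanned by $V\cap\B$. Sums, intersections and homogeneous components of based subspaces are based, and a based subalgebra inherits a positive basis. If a nonzero polynomial with nonnegative coefficients spans a based subspace, then by (P1) it is a positive multiple of an element of $\B$.

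\begin{example}
The monomials form a positive basis of $\Poly$. For this basis $\Sym_1$ is based, but $\Sym_2$ is not.
\end{example}

\begin{lemma}\label{lem:based}
Suppose $V\subseteq A$ is spanned by elements of $\Cone$, and is the common kernel of a family of linear functionals on $A$ that are nonnegative on $\Cone$. Then $V$ is based.
\end{lemma}
\begin{proof}
Let $f\in V\cap\Cone$. Each functional in the family vanishes on $f$ and is nonnegative on each constituent of $f$, so it vanishes on each constituent. Hence the constituents of $f$ lie in $V$. As $f$ varies, they span $V$.
\end{proof}

\subsection{Schubert polynomials}

Let $S_\infty=\bigcup_n S_n$, let $\sigma_i$ be the transposition of $i$ and $i+1$, and let $w_0$ be the longest element of $S_n$. The \emph{divided difference} $\partial_i$ sends $f$ to $(f-\sigma_if)/(x_i-x_{i+1})$, and $\partial_w$ is the product of these operators along a reduced word for $w$. The \emph{Schubert polynomial} of $w\in S_n$ is
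\[\Sch_w=\partial_{w^{-1}w_0}(x_1^{n-1}x_2^{n-2}\cdots x_{n-1}).\]
It does not depend on $n$, and it is homogeneous of degree $\ell(w)$.

Given $w\in S_\infty$ and $k\ge1$, sort $w(1),\ldots,w(k)$ as $c_1<\cdots<c_k$ and define the partition
\[\lambda^k(w)=(c_k-k,\ldots,c_2-2,c_1-1).\]
For $1\le k<n$, let $P_{k,n}$ be the set of partitions that fit in the rectangle with $k$ rows and $n-k$ columns. For $\lambda\in P_{k,n}$, let $\lambda^\vee=(n-k-\lambda_k,\ldots,n-k-\lambda_1)$. The map $\lambda^k:S_n\to P_{k,n}$ has fibres of size $k!(n-k)!$, and $\lambda^k(w_0w)=\lambda^k(w)^\vee$. By the tableau criterion \cite[Section 2.6]{BB}, we have $u\le w$ in the Bruhat order on $S_n$ if and only if $\lambda^k(u)\subseteq\lambda^k(w)$ for all $k<n$.

Let $I_n$ be the ideal of $\Poly_n$ generated by the elements of $\Sym_n$ with zero constant term. For $f\in\Poly_n$, let $\int_nf$ be the constant term of $\partial_{w_0}f$. The following facts are classical.

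\begin{theorem}\label{thm:facts}\cite{LS,Macdonald,Manivel}
\begin{enumerate}
\item The $\Sch_w$, $w\in S_\infty$, have nonnegative coefficients and form a positive basis of $\Poly$. If $\Sch_w$ appears in $\Sch_u\Sch_v$, then $w\ge u$.
\item The $\Sch_w$ such that $w$ has no descent after position $n$ span $\Poly_n$. If $w$ has no descent except possibly in position $k$, then $\Sch_w$ is the Schur polynomial $s_{\lambda^k(w)}(x_1,\ldots,x_k)$. These Schur polynomials form a basis of $\Sym_k$.
\item The ideal $I_n$ is spanned by the $\Sch_w\in\Poly_n$ with $w\notin S_n$.
\item The functional $\int_n$ vanishes on $I_n$. For $u,v\in S_n$, the number $\int_n\Sch_u\Sch_v$ is $1$ if $v=w_0u$ and is $0$ otherwise.
\item For $1\le k<n$, the algebra $\Poly_n/I_n$ is a free module of rank $k!(n-k)!$ over the image of $\Sym_k$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) give, for $k\le n$,
\begin{equation}\label{eq:firstrow}
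\Sym_k\cap I_n=\spn\{s_\lambda(x_1,\ldots,x_k):\lambda_1>n-k\}.
\end{equation}
For a subspace $V\subseteq\Poly_n$, let $V^\perp$ be the space of all $f\in\Poly_n$ such that $\int_nfg=0$ for every $g\in V$. By parts (3) and (4), $I_n=\Poly_n^\perp$.

A subset $U\subseteq P_{k,n}$ is an \emph{upper set} if it contains every element of $P_{k,n}$ that contains an element of $U$. In this case $U^*=\{\nu\in P_{k,n}:\nu^\vee\notin U\}$ is also an upper set, and we define
\[E(U)=I_n+\spn\{\Sch_w: w\in S_n,\ \lambda^k(w)\in U\}.\]

\begin{example}
Let $k=2$, $n=4$ and $U=\{(2),(2,1),(2,2)\}$. Then $U^*=\{(1,1),(2,1),(2,2)\}$. By the next lemma, the ideals $E(U)$ and $E(U^*)$ are generated modulo $I_4$ by $x_1^2+x_1x_2+x_2^2$ and by $x_1x_2$, respectively.
\end{example}

\begin{lemma}\label{lem:EU}
Let $U\subseteq P_{k,n}$ be an upper set. Then $E(U)$ is the ideal of $\Poly_n$ generated by $I_n$ and the $s_\lambda(x_1,\ldots,x_k)$ with $\lambda\in U$. Moreover, $E(U)=E(U^*)^\perp$.
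\end{lemma}
\begin{proof}
By Theorem~\ref{thm:facts}(1)--(3) and the tableau criterion, $E(U)$ is an ideal containing the stated generators. The Schur polynomials indexed by $U$ span a subspace of dimension $|U|$ in the image of $\Sym_k$ in $\Poly_n/I_n$. By Theorem~\ref{thm:facts}(5), the ideal they generate in $\Poly_n/I_n$ therefore has dimension at least $k!(n-k)!\,|U|$. This is the dimension of $E(U)/I_n$, which proves the first claim. The second follows from Theorem~\ref{thm:facts}(4) and $\lambda^k(w_0w)=\lambda^k(w)^\vee$.
\end{proof}

\subsection{Quasisymmetric functions and $0$-Hecke modules}

For a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$, the \emph{monomial quasisymmetric function} is
\[M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell},\]
and the \emph{fundamental quasisymmetric function} $F_\alpha$ is the sum of the $M_\beta$ over all refinements $\beta$ of $\alpha$. Each family is a basis of $\QSym$. Setting $x_i=0$ for $i>n$ maps $\QSym$ onto a subalgebra $\QSym_n$ of $\Poly_n$.

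For sequences of nonnegative integers with the same sum, padded with zeros as needed, write $\beta\trianglelefteq\alpha$ if $\beta_1+\cdots+\beta_r\le\alpha_1+\cdots+\alpha_r$ for all $r$. This is \emph{dominance order}. We call a basis $\{B_\alpha\}$ of $\QSym$ \emph{unitriangular} if
\[B_\alpha=M_\alpha+\sum_{\beta\vartriangleleft\alpha}c_{\alpha\beta}M_\beta\]
for every composition $\alpha$, and \emph{monomial-positive} if all $c_{\alpha\beta}\ge0$. The fundamental basis has both properties.

\begin{example}\label{ex:extended}
Fill a left-justified diagram having $\alpha_r$ boxes in row $r$ with $1,\ldots,n$, so that entries increase along rows and increase with the row index in each column. Call $i$ a descent if it lies weakly right of $i+1$. The descents cut $1,\ldots,n$ into runs, whose lengths form a composition $\beta$. The \emph{extended Schur function} $\eS_\alpha$ is the sum of $F_\beta$ over all such fillings, and $\eS_\lambda=s_\lambda$ when $\lambda$ is a partition \cite{AS:Kohnert}.

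Each entry of the first column begins a run, so the first $r$ runs lie in the first $r$ rows. Hence $\beta\trianglelefteq\alpha$, with equality for exactly one filling. The extended Schur basis is therefore unitriangular and monomial-positive.
\end{example}

The irreducible modules $\mathcal{F}_\alpha$ of the $0$-Hecke algebra $H_n(0)$ are indexed by the compositions of $n$. The \emph{quasisymmetric characteristic} $ch(X)$ of a finite-dimensional module $X$ is the sum of $F_\alpha$ over its composition factors $\mathcal{F}_\alpha$. It takes induction products to products in $\QSym$ \cite{DKLT}. The modules $X_\alpha$ of \cite{Searles:Hecke} satisfy $ch(X_\alpha)=\eS_\alpha$.

\section{Positive bases of polynomials}

In this section we prove that positivity and symmetry determine the Schubert basis. We first show that the elements of a positive basis compatible with $\Sym_n$ have a common minimum on each $S_n$-orbit. From this we deduce that $\int_n$ is nonnegative on the cone. Lemma~\ref{lem:based} then supplies enough based ideals to isolate each Schur polynomial, and finally each Schubert polynomial.

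\subsection{A minimum principle}

\begin{proposition}\label{prop:min}
Let $A$ be a graded subalgebra of $\Poly_n$ containing $\Sym_n$, and let $\B$ be a positive basis of $A$ for which $\Sym_n$ is based. Fix $a\in\R^n_{\ge0}$, and set
\[\mu(f)=\min_{\tau\in S_n}f(\tau a).\]
Then $\mu(f+f')=\mu(f)+\mu(f')$ for all $f,f'\in\Cone$. Consequently, if some $f_0\in\Cone$ attains its minimum on the orbit $S_na$ only at $a$, then $f(a)\le f(\tau a)$ for all $f\in\Cone$ and $\tau\in S_n$.
\end{proposition}
\begin{proof}
Let $p:A\to\Sym_n$ be the linear map that fixes the elements of $\B\cap\Sym_n$ and sends the other elements of $\B$ to zero. If $f\in\Cone$, then $p(f)$ and $f-p(f)$ lie in $\Cone$. Let $G$ be the set of $g\in\Cone\cap\Sym_n$ with $g(a)>0$. Then $G$ contains $1$ and is closed under multiplication. It also spans $\Sym_n$, since $1+g\in G$ for every $g\in\Cone\cap\Sym_n$. For $g\in G$, define a linear functional on $A$ by
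\[\theta_g(f)=\frac{p(gf)(a)}{g(a)}.\]

Let $f\in\Cone$ and $g,h\in G$. The polynomials $p(gf)$ and $gf-p(gf)$ are nonnegative at each point $\tau a$. Since $g$ and $p(gf)$ are symmetric, this gives
\begin{equation}\label{eq:bounds}
0\le\theta_g(f)\le\mu(f).
\end{equation}
Next, write $hgf=h\,p(gf)+h\,(gf-p(gf))$. The first summand is symmetric and the second lies in $\Cone$, so $p(hgf)-h\,p(gf)\in\Cone$. Evaluating at $a$, we obtain
\begin{equation}\label{eq:monotone}
\theta_{hg}(f)\ge\theta_g(f).
\end{equation}

For $f\in\Cone$, set $\theta(f)=\sup_{g\in G}\theta_g(f)$, which is finite by (\ref{eq:bounds}). By (\ref{eq:monotone}), $\theta_{gh}$ is at least as large as both $\theta_g$ and $\theta_h$ on $\Cone$. It follows that $\theta$ is additive on $\Cone$. It also commutes with nonnegative scalars, so it extends to a linear functional on $A$, and $\theta(1)=1$. For $h\in G$ we have $\theta_g(hf)=h(a)\theta_{gh}(f)$, so (\ref{eq:monotone}) gives $\theta(hf)=h(a)\theta(f)$ for $f\in\Cone$. By linearity,
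\begin{equation}\label{eq:linear}
\theta(hf)=h(a)\theta(f)\qquad\text{for all } h\in\Sym_n \text{ and } f\in A.
\end{equation}

We claim that $\theta(f)=\mu(f)$ for every $f\in\Cone$. Put $m=\mu(f)$ and $u_r=\theta(f^r)$ for $r\ge0$. Since $f^r\in\Cone$ and $\mu(f^r)=m^r$, (\ref{eq:bounds}) gives
\begin{equation}\label{eq:growth}
0\le u_r\le m^r.
\end{equation}
If $m=0$, then $u_1=0$ and the claim holds, so assume $m>0$. The polynomial $\prod_{\tau\in S_n}(T-\tau f)$ has coefficients in $\Sym_n$ and vanishes at $T=f$. Multiply this identity by $f^r$ and apply $\theta$. By (\ref{eq:linear}), the sequence $(u_r)$ satisfies the linear recurrence with characteristic polynomial $\prod_{\tau\in S_n}(T-f(\tau a))$. Let $m=v_1<\cdots<v_q$ be its distinct roots. They are positive, so there are polynomials $Q_1,\ldots,Q_q$ with
\[u_r=Q_1(r)v_1^r+\cdots+Q_q(r)v_q^r\qquad\text{for all } r\ge0.\]
By (\ref{eq:growth}), $Q_2,\ldots,Q_q$ vanish and $Q_1$ is constant. Since $u_0=1$, we conclude that $u_1=m$. This proves the claim, and hence the additivity of $\mu$ on $\Cone$.

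For the last statement, choose a point of the orbit at which $f+f_0$ is least. By additivity, both $f$ and $f_0$ are least there, so this point is $a$.
\end{proof}

\begin{example}
Take the Schubert basis of $\Poly_2$, let $f=x_1$, and let $g=h_r(x_1,x_2)$ be a complete homogeneous symmetric polynomial. Then $gf=x_1^{r+1}+x_1x_2h_{r-1}$, so $\theta_g(f)=a_1a_2h_{r-1}(a)/h_r(a)$ for $a_1,a_2>0$. As $r$ grows, this tends to $\min(a_1,a_2)$.
\end{example}

\subsection{Nonnegativity of the Poincar\'e pairing}

Until the proof of Theorem~\ref{thm:main} is complete, $\B$ is a positive basis of $\Poly$ for which every $\Sym_k$ is based, and $\Cone$ is its cone.

\begin{lemma}\label{lem:first}
The cone $\Cone$ contains $x_1+\cdots+x_k$ and $x_1\cdots x_k$ for every $k$. Moreover, $\Poly_n$ is based for every $n$.
\end{lemma}
\begin{proof}
The degree $1$ component of $\Sym_k$ is based and is spanned by $x_1+\cdots+x_k$, so this polynomial lies in $\Cone$.

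The ideal $x_1\Poly$ is spanned by the elements $x_1b\in\Cone$ with $b\in\B$. It is the common kernel of the evaluations at nonnegative points with first coordinate $0$, so it is based by Lemma~\ref{lem:based}. The degree $k$ component of $\Sym_k\cap x_1\Poly$ is therefore based. It is spanned by $x_1\cdots x_k$, which thus lies in $\Cone$.

The algebra $\Poly_n$ is generated by the $x_1+\cdots+x_k$ with $k\le n$, so it is spanned by elements of $\Cone$. Let $b$ be a constituent of $f\in\Cone\cap\Poly_n$, with coefficient $c>0$. Then $0\le cb\le f$ at all nonnegative points. Fix $j>n$ and give nonnegative values to the variables other than $x_j$. Then $b$ becomes a polynomial in $x_j$ that is bounded on $[0,\infty)$, and hence constant. So $b$ does not involve $x_j$, and $b\in\Poly_n$.
\end{proof}

\begin{lemma}\label{lem:invariants}
For $1\le i<n$, the algebra $\Poly_n^{\sigma_i}$ of polynomials in $\Poly_n$ that are symmetric in $x_i$ and $x_{i+1}$ is based.
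\end{lemma}
\begin{proof}
This algebra is generated by $x_i+x_{i+1}$, $x_ix_{i+1}$ and the remaining variables. Hence it is generated by the algebras $\Sym_k$ with $k\le n$ and $k\ne i$. Indeed, those with $k<i$ give $x_1,\ldots,x_{i-1}$; dividing $\prod_{j\le i+1}(1+x_jT)$ by $\prod_{j<i}(1+x_jT)$ then gives $x_i+x_{i+1}$ and $x_ix_{i+1}$; and those with $k>i+1$ give the later variables. Since each $\Sym_k$ is based, $\Poly_n^{\sigma_i}$ is spanned by elements of $\Cone$.

By Lemma~\ref{lem:first}, we may apply Proposition~\ref{prop:min} to $A=\Poly_n$, and $\Cone$ contains
\[f_0=nx_1+(n-1)x_2+\cdots+x_n.\]
If $0<a_1<\cdots<a_n$, then $f_0$ attains its minimum on $S_na$ only at $a$. For each such $a$, the functional $f\mapsto f(\sigma_ia)-f(a)$ is therefore nonnegative on $\Cone\cap\Poly_n$. These points $a$ form a nonempty open set, so the common kernel of the functionals is $\Poly_n^{\sigma_i}$. Now apply Lemma~\ref{lem:based}.
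\end{proof}

\begin{proposition}\label{prop:integral}
We have $\int_nf\ge0$ for all $f\in\Cone\cap\Poly_n$.
\end{proposition}
\begin{proof}
The functional $\int_n$ vanishes on homogeneous polynomials of degree other than $N=\binom n2$. Let $W$ be the degree $N$ component of $\sum_{i<n}\Poly_n^{\sigma_i}$, which is based by Lemma~\ref{lem:invariants}. Since $\partial_{w_0}=\partial_{w_0\sigma_i}\partial_i$ for each $i$, the functional $\int_n$ vanishes on $W$.

Modulo $W$, exchanging two adjacent exponents of a monomial of degree $N$ changes its sign. Hence a monomial with a repeated exponent lies in $W$. Every other monomial of degree $N$ is a rearrangement of $\xx^\delta=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, and so is congruent to $\pm\xx^\delta$. As $\int_n\xx^\delta=1$, the space $W$ has codimension one in the degree $N$ component of $\Poly_n$.

It follows that $\int_n$ vanishes on all elements of $\B\cap\Poly_n$ but one, say $b$. By Lemma~\ref{lem:first}, $\xx^\delta=\prod_{k<n}(x_1\cdots x_k)$ lies in $\Cone$. Thus $\int_n\xx^\delta=1$ forces $\int_nb>0$.
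\end{proof}

An ideal of $\Poly_n$ generated by elements of $\Cone$ is spanned by elements of $\Cone$, because we may multiply the generators by the elements of $\B\cap\Poly_n$.

\begin{lemma}\label{lem:duality}
The ideal $I_n$ is based. If $U\subseteq P_{k,n}$ is an upper set such that both $E(U)$ and $E(U^*)$ are generated by elements of $\Cone$, then $E(U)$ is based.
\end{lemma}
\begin{proof}
Suppose $V$ and $V'$ are subspaces of $\Poly_n$ spanned by elements of $\Cone$, with $V=(V')^\perp$. Then $V$ is the common kernel of the functionals $f\mapsto\int_nfg$ with $g\in V'\cap\Cone$. These are nonnegative on $\Cone\cap\Poly_n$ by (P2) and Proposition~\ref{prop:integral}, so $V$ is based by Lemma~\ref{lem:based}.

The ideal $I_n$ is generated by the nonconstant elements of $\B\cap\Sym_n$, so this applies to $V=I_n$ and $V'=\Poly_n$. By Lemma~\ref{lem:EU}, it also applies to $V=E(U)$ and $V'=E(U^*)$.
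\end{proof}

\subsection{Uniqueness}

We do not yet know that $\Cone$ contains the Schur polynomials. For one family of upper sets, however, the hypotheses of Lemma~\ref{lem:duality} can already be checked.

\begin{lemma}\label{lem:row}
Let $1\le j<n$ and $0\le c<n-j$, and let $U=\{\lambda\in P_{j,n}:\lambda_1>c\}$. Then $E(U)$ is based.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:EU} and (\ref{eq:firstrow}), $E(U)$ is generated by $I_n$ and $\Sym_j\cap I_{j+c}$. Both of these spaces are based by Lemma~\ref{lem:duality}, so $E(U)$ is generated by elements of $\Cone$.

Let $d=n-j-c$. Then $U^*=\{\nu\in P_{j,n}:\nu_j\ge d\}$. For $\nu\in U^*$, the polynomial $s_\nu(x_1,\ldots,x_j)$ is divisible by $(x_1\cdots x_j)^d$, which is itself the Schur polynomial of $(d,\ldots,d)\in U^*$. Hence $E(U^*)$ is generated by $I_n$ and $(x_1\cdots x_j)^d$. The latter lies in $\Cone$ by Lemma~\ref{lem:first}, so Lemma~\ref{lem:duality} applies.
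\end{proof}

\begin{proposition}\label{prop:Schur}
Every Schur polynomial $s_\nu(x_1,\ldots,x_k)$, where $\nu$ has at most $k$ parts, is a positive multiple of an element of $\B$.
\end{proposition}
\begin{proof}
Let $d=|\nu|$. For $1\le i\le k$ and $c\ge0$, we claim that
\[V_{i,c}=\spn\{s_\lambda(x_1,\ldots,x_k):|\lambda|=d,\ \lambda_i>c\}\]
is based. Set $j=k+1-i$, choose $n>k+c+d$, and let $U\subseteq P_{j,n}$ be as in Lemma~\ref{lem:row}. Both $\Sym_k$ and $E(U)$ are spanned by Schubert polynomials, so their intersection is spanned by the $s_\lambda(x_1,\ldots,x_k)$ that lie in $E(U)$.

If $|\lambda|=d$, then $s_\lambda(x_1,\ldots,x_k)=\Sch_w$ for a permutation $w\in S_n$ with $w(1)<\cdots<w(k)$ and $\lambda^k(w)=\lambda$. The first part of $\lambda^j(w)$ is $w(j)-j=\lambda_i$. Thus $\Sch_w\in E(U)$ if and only if $\lambda_i>c$. So $V_{i,c}$ is the degree $d$ component of $\Sym_k\cap E(U)$, and the claim follows from Lemma~\ref{lem:row}.

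Now intersect the degree $d$ component of $\Sym_k$ with the spaces $V_{i,\nu_i-1}$, for all $i$ with $\nu_i>0$. The result is based, and is spanned by the $s_\lambda(x_1,\ldots,x_k)$ with $\lambda\supseteq\nu$ and $|\lambda|=|\nu|$. The only such $\lambda$ is $\nu$.
\end{proof}

A second application of duality gives the main theorem.

\begin{theorem}\label{thm:main}
Let $\B$ be a positive basis of $\Poly$ that contains a basis of $\Sym_k$ for every $k\ge1$. Then there are positive real numbers $c_w$ such that
\[\B=\{c_w\Sch_w:w\in S_\infty\}.\]
Conversely, every basis of this form satisfies the hypotheses.
\end{theorem}
\begin{proof}
The converse is Theorem~\ref{thm:facts}(1) and (2). Let $\B$ be as in the statement. By Proposition~\ref{prop:Schur}, Lemma~\ref{lem:EU} and the fact that $I_n$ is based, every ideal $E(U)$ is generated by elements of $\Cone$. By Lemma~\ref{lem:duality}, every $E(U)$ is therefore based.

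Let $n\ge2$ and $v\in S_n$. For $1\le k<n$, set $U_k=\{\lambda\in P_{k,n}:\lambda\supseteq\lambda^k(v)\}$. By the tableau criterion,
\[\bigcap_{k<n}E(U_k)=I_n+\spn\{\Sch_w:w\in S_n,\ w\ge v\}.\]
This space is based. Adding $I_n$ to its component of degree $\ell(v)$, we find that $I_n+\R\Sch_v$ is based. Hence some element of $\B\cap\Poly_n$ is congruent modulo $I_n$ to a nonzero multiple of $\Sch_v$. As $v$ varies we obtain $n!$ distinct elements of $\B\cap\Poly_n$ outside $I_n$. There are no others, since $I_n$ is based and has codimension $n!$ in $\Poly_n$.

Now let $b\in\B$, and choose $n\ge2$ so that $b$ lies in the span of the $\Sch_w$ with $w\in S_n$. This span is a complement to $I_n$ in $\Poly_n$. So $b\notin I_n$, and $b$ is congruent, and therefore equal, to $c\Sch_v$ for some $v\in S_n$ and $c\ne0$. By (P1), $c>0$. Finally, since $\B$ is a basis, each $v\in S_\infty$ arises from exactly one $b$.
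\end{proof}

\begin{corollary}\label{cor:lifts}
The Schubert basis is the only homogeneous $\mathbb{Z}$-basis of $\mathbb{Z}[x_1,x_2,\ldots]$ that has nonnegative coefficients, has nonnegative structure constants, and contains all the Schur polynomials $s_\lambda(x_1,\ldots,x_k)$. Moreover, no positive basis of $\Poly$ contains bases of all the algebras $\Sym_k$ and also a basis of $\QSym_3$.
\end{corollary}
\begin{proof}
In the first statement, Theorem~\ref{thm:main} applies. The Schubert polynomials are a $\mathbb{Z}$-basis, so each $c_w$ equals $1$.

For the second, we have $\int_3(x_1^2x_2+x_1^2x_3+x_2^2x_3)=1$. By Theorem~\ref{thm:facts}(4), $\Sch_{321}=x_1^2x_2$ appears in the Schubert expansion of this element of $\QSym_3$. Since $x_1^2x_2\notin\QSym_3$, the algebra $\QSym_3$ is not spanned by Schubert polynomials.
\end{proof}

In particular, every other Kohnert basis \cite{AS:Kohnert} that contains the Schur polynomials has a negative structure constant.

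\begin{remark}
The monomial and slide bases show that the symmetry hypothesis in Theorem~\ref{thm:main} is needed, and the Demazure characters show that (P2) is needed. It is also essential to use infinitely many variables. In the Schubert basis of $\Poly_2$, replace $x_1^2+x_1x_2+x_2^2$ by $(x_1+x_2)^2$. The result is a positive basis of $\Poly_2$ for which $\Sym_1$ and $\Sym_2$ are based. We do not know whether (P1) can be omitted if the $c_w$ are allowed to be negative.
\end{remark}

\section{Positive bases of quasisymmetric functions}

By Corollary~\ref{cor:lifts}, a positive basis of polynomials cannot be compatible with both symmetric and quasisymmetric polynomials. A basis of $\QSym$ need not come from a basis of $\Poly$, however. In this section we use the minimum principle to treat unitriangular bases of $\QSym$ directly.

We argue by contradiction. Suppose $\{B_\alpha\}$ is a unitriangular, monomial-positive basis of $\QSym$ with nonnegative structure constants, such that $B_\lambda$ is symmetric for every partition $\lambda$.

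\subsection{Reduction to three variables}

Write $x,y,z$ for $x_1,x_2,x_3$, and set
\[e_1=x+y+z,\qquad e_2=xy+xz+yz,\qquad e=xyz.\]
For $a=(a_1,a_2,a_3)$, let $\xx^a=x^{a_1}y^{a_2}z^{a_3}$. We order monomials of the same degree by dominance of their exponents. Let $b_\alpha\in\QSym_3$ be the image of $B_\alpha$.

If $\beta\trianglelefteq\alpha$, then $\beta$ has at least as many parts as $\alpha$. Hence $b_\alpha=0$ when $\alpha$ has more than three parts. Otherwise, $b_\alpha$ is $\xx^\alpha$ plus a nonnegative combination of lower monomials. The nonzero $b_\alpha$ thus form a positive basis of $\QSym_3$, whose cone we denote by $\Cone$. The nonzero $b_\lambda$ indexed by partitions are symmetric and linearly independent, so they span $\Sym_3$ by counting dimensions. Thus $\Sym_3$ is based.

By unitriangularity, there are constants $\varepsilon,\kappa\ge0$ with
\begin{gather*}
b_{(1,1,1)}=e,\qquad b_{(1,1,2)}=ez,\qquad b_{(1,2,1)}=e(y+\varepsilon z),\\
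b_{(1,2)}=xy^2+\kappa\, xyz+xz^2+yz^2.
\end{gather*}
For $m\ge1$, each of $(m+1,m,m)$ and $(m+1,m+1,m)$ is the least partition of its size with at most three parts. By symmetry and unitriangularity,
\begin{equation}\label{eq:elementary}
b_{(m+1,m,m)}=e^me_1\qquad\text{and}\qquad b_{(m+1,m+1,m)}=e^me_2.
\end{equation}

Let $\D$ be the set of $f\in\Poly_3$ such that $e^mf\in\Cone$ for some $m\ge0$. Since $e\in\Cone$, the same then holds for all larger $m$. The set $\D$ is closed under addition and multiplication, its elements have nonnegative coefficients, and $ef\in\D$ implies $f\in\D$. It contains $e_1$, $e_2$, $z$, $y+\varepsilon z$ and $b_{(1,2)}$.

\begin{lemma}\label{lem:minD}
Let $f\in\D$ and $a_1\ge a_2\ge a_3\ge0$. Then $f(a)\le f(\tau a)$ for all $\tau\in S_3$.
\end{lemma}
\begin{proof}
The cone $\Cone$ contains $f_0=e\,(y+(\varepsilon+2)z)$. If $a_1>a_2>a_3>0$, then $f_0$ attains its minimum on $S_3a$ only at $a$. Apply Proposition~\ref{prop:min} to $e^mf\in\Cone$ and divide by $e(a)^m$. The remaining points $a$ follow by continuity.
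\end{proof}

\begin{lemma}\label{lem:extract}
Let $f_1,\ldots,f_r\in\D$ be homogeneous. Suppose that, for each $i$, the monomial $\xx^a$ has coefficient $c_i>0$ in $f_i$ and is maximal among the monomials of $f_i$. Then there exists $g\in\D$, equal to $\xx^a$ plus a combination of lower monomials, such that $f_i-c_ig\in\D$ for all $i$. If $\xx^a=xy$, we may take $g=e_2$.
\end{lemma}
\begin{proof}
Choose $m\ge1$ with $e^mf_i\in\Cone$ for all $i$, and let $\gamma=a+(m,m,m)$. Let $b_\alpha$ be a constituent of $e^mf_i$. Since all coefficients are nonnegative, every monomial of $b_\alpha$, including $\xx^\alpha$, occurs in $e^mf_i$. If $\xx^\gamma$ occurs in $b_\alpha$, then $\alpha\trianglerighteq\gamma$, and maximality forces $\alpha=\gamma$. Hence $b_\gamma$ has coefficient $c_i$ in $e^mf_i$. In particular $b_\gamma$ is divisible by $e^m$, and $g=b_\gamma/e^m$ has the required properties. The last statement follows from (\ref{eq:elementary}).
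\end{proof}

In the situation of Lemma~\ref{lem:extract}, each coefficient of $c_ig$ is at most the corresponding coefficient of $f_i$. We use this repeatedly below.

\subsection{Nonexistence}

\begin{lemma}\label{lem:thin}
The polynomial $y+z$ lies in $\D$.
\end{lemma}
\begin{proof}
Let $t=y+\varepsilon z$. Then
\[e_1t=xy+\varepsilon\, xz+y^2+(1+\varepsilon)yz+\varepsilon z^2.\]
Applying Lemma~\ref{lem:extract} to the monomial $xy$, we find that $\D$ contains
\[f=e_1t-e_2=y^2+(\varepsilon-1)xz+\varepsilon\, yz+\varepsilon z^2.\]
In particular, $\varepsilon\ge1$.

We claim that $\D$ contains a polynomial $h=y^2+c\,yz+c'z^2$ with $c\le1$. If $\varepsilon=1$, take $h=f$. If $\varepsilon>1$, then $xz$ is maximal among the monomials of $f$, since it is incomparable with $y^2$. Lemma~\ref{lem:extract} gives $g_1=xz+\gamma\,yz+\gamma'z^2\in\D$ such that $h=f-(\varepsilon-1)g_1\in\D$. By Lemma~\ref{lem:minD}, $g_1(a_1,a_2,a_3)\le g_1(a_2,a_1,a_3)$ when $a_1>a_2>a_3>0$, and this says that $\gamma\ge1$. So the coefficient of $yz$ in $h$ is $c=\varepsilon-(\varepsilon-1)\gamma\le1$, as claimed.

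The monomial $xy^2$ is the greatest monomial of both $e_1h$ and $b_{(1,2)}$, and it has coefficient $1$ in each. The coefficient of $xyz$ in $e_1h$ is $c$. Applying Lemma~\ref{lem:extract} to these two polynomials gives
\[g_2=xy^2+k\,xyz+p\,xz^2+q\,yz^2\in\D\qquad\text{with } k\le c\le1.\]

Next, $xy^2z$ is the greatest monomial of both
\[zg_2=xy^2z+k\,xyz^2+p\,xz^3+q\,yz^3\qquad\text{and}\qquad et=xy^2z+\varepsilon\, xyz^2.\]
Applying Lemma~\ref{lem:extract} to these gives $xy^2z+\varepsilon'xyz^2\in\D$ with $\varepsilon'\le k\le1$. Hence $y+\varepsilon'z\in\D$. Exchanging $y$ and $z$ in Lemma~\ref{lem:minD} shows that $\varepsilon'\ge1$, so $\varepsilon'=1$.
\end{proof}

\begin{theorem}\label{thm:qsym}
Let $\{B_\alpha\}$ be a unitriangular, monomial-positive basis of $\QSym$ such that $B_\lambda$ is symmetric for every partition $\lambda$. Then $\{B_\alpha\}$ has a negative structure constant. In particular, this holds for every unitriangular, monomial-positive basis containing the Schur functions.
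\end{theorem}
\begin{proof}
Suppose not, and keep the notation above. By Lemma~\ref{lem:thin}, $\D$ contains
\[f=e_2\,(y+z)=xy^2+2xyz+xz^2+y^2z+yz^2.\]
Apply Lemma~\ref{lem:extract} to $f$ and $b_{(1,2)}$, with the monomial $xy^2$. We obtain
\[g=xy^2+k\,xyz+p\,xz^2+q\,yz^2\in\D\qquad\text{with } f-g\in\D.\]
Here $y^2z$ does not occur in $g$, because it does not occur in $b_{(1,2)}$.

Let $a_1>a_2>a_3>0$. By Lemma~\ref{lem:minD}, neither $g$ nor $f-g$ decreases when $a_2$ and $a_3$ are exchanged. Their sum $f$ is symmetric in $y$ and $z$, so both are unchanged. As this holds on a nonempty open set, $g$ is symmetric in $y$ and $z$. Therefore $q=0$, and $g$ is divisible by $x$. But then $g(1,1,0)=1$ and $g(0,1,1)=0$, contradicting Lemma~\ref{lem:minD}.

For the last statement, a Schur function $s_\lambda$ has greatest term $M_\lambda$, so if it belongs to the basis then it equals $B_\lambda$.
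\end{proof}

\begin{remark}
The fundamental basis satisfies all the hypotheses of Theorem~\ref{thm:qsym} except symmetry of the $B_\lambda$, and its structure constants are nonnegative. Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:qsym} uses unitriangularity, and it makes no assertion about bases without this property.
\end{remark}

\begin{corollary}\label{cor:modules}
For each $n$ and each composition $\alpha$ of $n$, let $Y_\alpha$ be a finite-dimensional $H_n(0)$-module. Suppose that $\mathcal{F}_\alpha$ occurs exactly once as a composition factor of $Y_\alpha$, that every other composition factor $\mathcal{F}_\beta$ has $\beta\vartriangleleft\alpha$, and that $ch(Y_\lambda)$ is symmetric for every partition $\lambda$. Then the induction product of some two members of this family has no filtration whose successive quotients all belong to the family.
\end{corollary}
\begin{proof}
The functions $ch(Y_\alpha)$ form a unitriangular, monomial-positive basis of $\QSym$. If every induction product had such a filtration, this basis would have nonnegative structure constants, contradicting Theorem~\ref{thm:qsym}.
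\end{proof}

By Example~\ref{ex:extended}, the modules $X_\alpha$ for the extended Schur functions satisfy the hypotheses of Corollary~\ref{cor:modules}. So they are not closed under induction up to filtration, and no triangular change to the modules indexed by non-partitions can make them so.

\end{document}
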